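\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Des}{Des}

\title{Assaf classes of four shapes are Schur positive in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An LLT polynomial indexed by a $k$-tuple of skew shapes is a generating function of words. Assaf divided these words into classes by means of three-letter moves and conjectured that each class is Schur positive. Blasiak and Fomin restated this, in a stronger form, as the monomial positivity of noncommutative Schur functions. We prove the stronger form for all partitions with at most two rows or at most two columns when $k\leqslant 4$. The coefficients count lattice paths, which for $k=4$ must avoid one pattern of length six. For arbitrary $k$ we prove it for two-row partitions with second part at most $3$, and for their conjugates. The conjecture for general partitions is not settled here.
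\end{abstract}
\maketitle

\section{Introduction}

LLT polynomials \cite{LLT} are $q$-analogues of products of $k$ skew Schur functions. Their Schur positivity was proved by Grojnowski and Haiman using Kazhdan-Lusztig theory \cite{GH}. In search of a combinatorial explanation, Assaf \cite{A1,A2} connected the words enumerated by an LLT polynomial by moves on three consecutive letters. Depending on how far apart the letters are in value, the move is a Knuth transformation or a rotation. Each connected component has a symmetric generating function, and she conjectured that it is Schur positive. Building on \cite{FG,Lam}, Blasiak and Fomin \cite{BF} regarded the moves as the relations of a ring, and conjectured that every noncommutative Schur function $\JJ_\lambda$ is a sum of monomials in this ring.

Assaf proved her conjecture for $k\leqslant 2$, where the components are dual equivalence graphs, and Roberts \cite{Ro} determined all tuples of shapes for which this happens. The case in which every move is a rotation is also understood \cite{A2,NS}. For $k=3$, Blasiak \cite{B1} found a positive formula for $\JJ_\lambda$ in Lam's quotient of the ring, which does not separate the components. Recent formulas for Schur coefficients of LLT polynomials, such as that of \cite{JJL}, likewise concern the whole polynomial. For hooks and a few other thin shapes, positivity follows from the commutation of the noncommutative elementary symmetric functions, but this is no longer so for $\lambda=(2,2,2)$; see \cite{BF} and also \cite{B2}.

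We do not prove the full conjecture. We prove it for every two-row and two-column partition when $k\leqslant 4$, with an explicit rule (Theorem \ref{thm:main}). We also prove it, for every $k$, for the partitions $(m,n)$ with $n\leqslant 3$ and their conjugates, among them $(2,2,2)$ (Theorem \ref{thm:three}). To our knowledge the cases $k=4$ and $n=3$ are new. The first proof has three steps.
\begin{enumerate}
\item We expand $\JJ_{(m,n)}$ as a sum of products of letters and commutators, indexed by arc diagrams.
\item We attach a word to each of certain lattice paths and expand these words in the same way. The second expansion contains the first, together with some surplus diagrams.
\item For $k\leqslant 4$, every surplus diagram contains a fixed configuration on six consecutive letters. One rotation and an inclusion-exclusion remove the surplus at the cost of discarding some of the paths.
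\end{enumerate}

Section \ref{sec:classes} recalls the ring and the conjecture. Section \ref{sec:diagrams} carries out the first two steps, which are valid for all $k$. The two theorems are proved in Section \ref{sec:main}.

\section{Assaf classes}
\label{sec:classes}

This section collects what we need from \cite[\S 2 and \S 4]{BF}.

\subsection{Definitions}
Fix positive integers $k$ and $N$, and consider words in the letters $1,\dots,N$. For $a<b<c$, the following \emph{moves} may be applied, in either direction, to three consecutive letters of a word:
\begin{align}
bac&\leftrightarrow bca, & acb&\leftrightarrow cab &&\text{if } c-a>k, \label{eq:knuth}\\
bac&\leftrightarrow acb, & bca&\leftrightarrow cab &&\text{if } c-a\leqslant k. \label{eq:rot}
\end{align}

\begin{defn}
An \emph{Assaf class} is an equivalence class of words under the moves which contains no word with a factor of the form $aa$ or $aba$.
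\end{defn}

Let $\A$ be the quotient of the free associative ring on the letters by the moves and by the relations $aa=aba=0$ for all $a,b$. In \cite{BF} the ideal of relations is called $I_{\mathrm{R},k}$. The Assaf classes form a $\Z$-basis of $\A$. An element of $\A$ is \emph{positive} if its coefficients in this basis are nonnegative, or equivalently if it is a possibly empty sum of words.

The generating function of an Assaf class $C$ is $F_C=\sum_{w\in C}Q_{\Des(w)}$, where $Q$ denotes Gessel's fundamental quasisymmetric function. The components of Assaf's graph for a $k$-tuple of skew shapes are Assaf classes, so each coefficient of a power of $q$ in the LLT polynomial is a sum of functions $F_C$.

\subsection{The conjecture}
Let $h_r\in\A$ and $e_r\in\A$ be the sums of all strictly increasing and all strictly decreasing words of length $r$. For a partition $\lambda$, let $\JJ_\lambda=\det(e_{\lambda'_i+j-i})$.

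\begin{prop}[{\cite[\S 2]{BF}}]
\label{prop:BF}
The elements $h_r$ and $e_r$ generate a commutative subring of $\A$, and $\JJ_\lambda=\det(h_{\lambda_i+j-i})$. For every Assaf class $C$ the function $F_C$ is symmetric, and the coefficient of $s_\lambda$ in $F_C$ equals the coefficient of $C$ in $\JJ_\lambda$.
\end{prop}

\begin{conj}[Assaf; Blasiak and Fomin]
\label{conj}
For all $k$ and $\lambda$, the element $\JJ_\lambda$ is positive.
\end{conj}

\begin{rmk}
\label{rmk:reverse}
Reversal of words permutes the Assaf classes and interchanges $h_r$ with $e_r$. Hence it interchanges $\JJ_\lambda$ with $\JJ_{\lambda'}$. So it suffices for us to study
$$\JJ_{(m,n)}=h_mh_n-h_{m+1}h_{n-1},\qquad m\geqslant n\geqslant 0.$$
\end{rmk}

\subsection{Commutators}
Write $[c,a]=ca-ac$. The next lemma restates the defining relations, and we will use it constantly.

\begin{lemma}
\label{lemma:comm}
Let $a<c$ and $a\leqslant b\leqslant c$.
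\begin{enumerate}
\item If $b\in\{a,c\}$ or $c-a>k$, then $b[c,a]=[c,a]b=0$.
\item Otherwise $b$ commutes with each of $ac$ and $ca$.
\end{enumerate}
In particular $b$ always commutes with $[c,a]$.
\end{lemma}

We identify a set of letters with the word listing it in increasing order. If $z$ is smaller than all letters of a set $B$, then the Leibniz rule and Lemma \ref{lemma:comm} give
\begin{equation}
\label{eq:pull}
Bz=zB+\sum_{x\in B}[x,z]\,(B\setminus x).
\end{equation}

\section{Arc diagrams}
\label{sec:diagrams}

Throughout this section $k$ is arbitrary.

\subsection{Two expansions}
A \emph{block} is either a single letter, called a \emph{point}, or a pair of letters $(z,x)$ with $z<x$, called an \emph{arc}. We say that $z$ \emph{opens} and $x$ \emph{closes} this arc. Its \emph{length} is $x-z$. It is \emph{short} if its length is at most $k$, and \emph{long} otherwise.

\begin{defn}
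A \emph{diagram} $D$ is a set of blocks with distinct minima. Its \emph{weight} $\pi(D)\in\A$ is the product, in increasing order of the minima, of a factor $z$ for each point $z$ and a factor $[x,z]$ for each arc $(z,x)$. A \emph{signed diagram} has in addition a sign $\pm1$ on each point. It is \emph{ballot} if the signs, read in increasing order of the points, have nonnegative partial sums.
\end{defn}

\begin{prop}
\label{prop:J}
We have $\JJ_{(m,n)}=\sum_D\pi(D)$, where $D$ runs over the ballot signed diagrams which have $m+n$ letters, counted with multiplicity, and whose signs add up to $m-n$.
\begin{proof}
Let $H_z(t)=\sum_B t^{|B|}B$, summed over the subsets $B$ of $\{z,\dots,N\}$, so that $H_z(t)=(1+tz)H_{z+1}(t)$. Let $\delta_z=\sum_{x>z}[x,z]$. If $B$ is a set of letters greater than $z$ which contains $x$, then $[x,z]B=0$ by Lemma \ref{lemma:comm}. Hence \eqref{eq:pull} yields $H_{z+1}(s)z=(z+s\delta_z)H_{z+1}(s)$. Since $zz=z\delta_z=0$,
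\begin{align*}
H_z(s)H_z(t)&=(1+sz)(1+tz+st\delta_z)H_{z+1}(s)H_{z+1}(t)\\
&=\bigl(1+(s+t)z+st\delta_z\bigr)H_{z+1}(s)H_{z+1}(t).
\end{align*}
Thus $H_1(s)H_1(t)$ is the sum of $(st)^j(s+t)^r\pi(D)$ over all diagrams $D$, where $j$ and $r$ are the numbers of arcs and points. A diagram with $2j+r=m+n$ therefore enters $h_mh_n-h_{m+1}h_{n-1}$ with the coefficient $\binom{r}{n-j}-\binom{r}{n-j-1}$. By the reflection principle, this is the number of ballot sequences with $m-j$ plus signs and $n-j$ minus signs.
\end{proof}
\end{prop}

The second expansion resembles the usual expansion of a normal ordering in rook placements.

\begin{prop}
\label{prop:rook}
Let $B$ and $R$ be sets of letters. Then $BR=\sum\pi(D)$, where the sum is over the partial matchings of letters of $R$ with larger letters of $B$ for which the matched pairs and the unmatched letters form a diagram $D$.
\begin{proof}
Use induction on $|B|+|R|$, and let $z$ be the least letter present. If $z$ lies only in $B$, it is the first letter of $BR$ and cannot be matched. If it lies only in $R$, apply \eqref{eq:pull}. If it lies in both, then $BR=0$ by \eqref{eq:pull} applied to $B\setminus z$. In this last case the sum is empty, since two blocks would have minimum $z$.
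\end{proof}
\end{prop}

\subsection{Vanishing}

\begin{lemma}
\label{lemma:vanish}
Suppose $\pi(D)\neq0$.
\begin{enumerate}
\item The blocks of $D$ have distinct maxima. In particular a letter occurs at most twice, and a repeated letter closes one arc and opens another.
\item If $(z,x)$ is a long arc, then no block lies strictly between $z$ and $x$.
\item If $(z,x)$ is a short arc and $z$ or $x$ is repeated, then replacing the factor $[x,z]$ by $xz$ does not change $\pi(D)$.
\end{enumerate}
\begin{proof}
We begin with an observation. Let $(z,x)$ be an arc and $\beta$ a later block with $\min\beta\leqslant x$, and suppose that no block between them in the product has maximum $x$. Each intermediate block is then either \emph{inner}, meaning that its maximum is less than $x$, or a \emph{crossing} arc $(z',y)$ with $z'<x<y$. An inner block commutes with $[x,z]$ and with the crossing arcs that precede it. So we may move all the inner blocks to the left of $[x,z]$, leaving only crossing arcs before $\beta$. If $(z,x)$ is short, this also works with $zx$ in place of $[x,z]$.

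(1) If the maxima are not distinct, there is an arc $(z,x)$ followed by a block with maximum $x$. Let $\beta$ be the first such block. Its letters commute with the crossing arcs before it, so we can bring it next to $[x,z]$. But $[x,z]x=0$, and for $z<z'<x$ we have $[x,z][x,z']=[x,z]xz'-z'[x,z]x=0$.

(2) By (1), the first block lying strictly between $z$ and $x$ is separated from $[x,z]$ by crossing arcs only. Bringing it next to $[x,z]$ gives zero.

(3) We show that the product with $zx$ in place of $[x,z]$ vanishes. If $x$ is repeated, apply the observation with $\beta=(x,y)$. Then move $x$ to the right through the crossing arcs to obtain the factor $x[y,x]=0$. If $z$ is repeated, apply the observation to the arc $(y,z)$ closed by $z$, with $\beta=(z,x)$. Then move $z$ to the left through the crossing arcs to obtain the factor $[z,y]z=0$.
\end{proof}
\end{lemma}

\subsection{Types and dominoes}
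\label{sec:types}
The \emph{type} of a word consists of its multiset of letters together with the set
$$\Sigma=\{z:\text{some copy of $z+k$ precedes some copy of $z$}\}.$$
No move changes the relative order of two letters differing by $k$, so $\A$ is a direct sum of subgroups indexed by types. Fix a type with $m+n$ letters, and let $P$ be the projection onto its summand. We assume that some product of two increasing words has this type, because otherwise $P\JJ_{(m,n)}=0$. In particular each letter occurs at most twice.

We call the individual copies of the letters \emph{sites}. They are ordered by value, the first copy of a repeated letter preceding the second. When no confusion can arise we denote a site by its value. For $z\in\Sigma$, the last copy of $z$ and the first copy of $z+k$ form a \emph{domino}, of which they are the \emph{lower} and the \emph{upper} site. Dominoes are disjoint, since a product of two increasing words has no strictly decreasing subsequence of length three. A site outside the dominoes is \emph{free}. A \emph{gap} is a position between two consecutive sites, before the first site, or after the last. A pair of sites \emph{spans} the gaps lying between its members.

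Call a diagram \emph{relevant} if $P\pi(D)\neq0$. We identify its letters with the sites: in every word of the expansion of $\pi(D)$, the first copy of a repeated letter is the one which closes an arc, and the second is the one which opens an arc.

\begin{lemma}
\label{lemma:domino}
Let $D$ be relevant and let $(z,x)$ be a domino. Then either $(z,x)$ is an arc of $D$, or $D$ has long arcs $(z',x)$ and $(z,y)$ with $z'<z$ and $y>x$.
\begin{proof}
In some word of the expansion of $\pi(D)$ the site $x$ precedes the site $z$. If they lie in different blocks, then the block of $x$ comes first, so its minimum $z'$ is less than $z$. It is therefore a long arc $(z',x)$. The minimum of the block of $z$ lies between $z'$ and $x$, so its maximum exceeds $x$ by parts (1) and (2) of Lemma \ref{lemma:vanish}.
\end{proof}
\end{lemma}

Let $D$ be a relevant signed diagram. Define a function $\eps_D$ on the free sites to be $+1$ at sites which open arcs, $-1$ at sites which close arcs, and the given sign at points. For a gap $g$, let the \emph{height} $\hgt(g)$ be the sum of $\eps_D$ over the free sites before $g$, and let $i(g)$ be the sum of the signs of the points before $g$.

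\begin{lemma}
\label{lemma:height}
We have
\begin{equation}
\label{eq:height}
\hgt(g)=i(g)+\#\{\text{arcs spanning }g\}-\#\{\text{dominoes spanning }g\}.
\end{equation}
Moreover $\hgt(g)\geqslant i(g)$, with equality if and only if the arcs spanning $g$ are exactly the dominoes spanning $g$.
\begin{proof}
By Lemma \ref{lemma:domino}, lower sites open arcs and upper sites close arcs. This gives \eqref{eq:height}. If a domino spans $g$, then so do the arcs at its two sites, and the inequality follows. In the case of equality, the arcs spanning $g$ have the same opening sites and the same closing sites as the dominoes spanning $g$, and hence the same total length. Each of these arcs is a domino or is long, so all of them are dominoes.
\end{proof}
\end{lemma}

\subsection{Paths and their words}

\begin{defn}
A \emph{path} is a function $\eps$ from the free sites to $\{\pm1\}$ whose partial sums are nonnegative and whose total is $m-n$. We require it to be $-1$ at a free first copy, and $+1$ at a free second copy, of a repeated letter. Its partial sums are its \emph{heights}.

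The word $w(\eps)$ is defined as follows. Cut the sequence of sites into \emph{segments} at all gaps of height zero. Then transfer the upper site of each domino to the segment containing its lower site. In each segment, let $B$ consist of the upper sites and the free sites of sign $-1$, and let $R$ consist of the other sites. Then $w(\eps)$ is the product of the words $BR$ over the segments, from left to right.
\end{defn}

The word $w(\eps)$ need not have the chosen type; in that case $Pw(\eps)=0$.

\begin{ex}
Let $k=4$, let the letters be $1,\dots,6$, and let $\Sigma=\{2\}$. The only domino is $(2,6)$, and the free sites are $1,3,4,5$. The path ${+}{-}{+}{-}$ has nonempty segments $\{1,2,3,6\}$ and $\{4,5\}$, so its word is $361254$. The path ${+}{+}{-}{-}$ has the word $456123$, which is of a different type.
\end{ex}

Call a relevant signed diagram \emph{tight} if $\eps_D$ is a path and $i(g)=0$ at every gap of height zero. By Lemma \ref{lemma:height}, such a gap is spanned by no arcs other than dominoes. By the same lemma, every relevant diagram occurring in Proposition \ref{prop:J} is tight.

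\begin{prop}
\label{prop:paths}
For every path $\eps$ we have $Pw(\eps)=\sum_D P\pi(D)$, summed over the tight diagrams $D$ with $\eps_D=\eps$.
\begin{proof}
Expand the word of each segment by Proposition \ref{prop:rook}, and consider a term of the product. Suppose that the upper site $x$ of some domino $(z,x)$ is not matched with a letter $\leqslant z$. Then each copy of $x$ lies in the segment of this domino or a later one, in a block with minimum greater than $z$. Each copy of $z$ lies in this segment or an earlier one, in a block with minimum at most $z$. So all copies of $z$ precede all copies of $x$, and $P$ kills the term.

In the remaining terms no transferred site is the minimum of its block, so the minima weakly increase along the product. Two equal minima produce a factor $vv$ or $v[y,v]$, which is zero. Thus the surviving terms are weights of diagrams. After giving their points the signs from $\eps$, we obtain, once each, the relevant signed diagrams with $\eps_D=\eps$ in which every arc lies within a segment.

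It remains to see that this last condition is tightness. Suppose that it holds and that $\hgt(g)=0$. An arc spanning $g$ must be closed by a site which was transferred across $g$. So there are at most as many arcs as dominoes spanning $g$, and $i(g)=0$ by Lemma \ref{lemma:height}. Conversely, let $D$ be tight. An arc which is a domino lies within a segment by construction. Any other arc lies within a segment before the transfer. If it is closed by an upper site, then by Lemma \ref{lemma:domino} the corresponding lower site lies between its ends, so the upper site does not move.
\end{proof}
\end{prop}

\section{Main theorems}
\label{sec:main}

\subsection{At most four shapes}
We keep the notation of Section \ref{sec:types}. The difference between $\sum_\eps Pw(\eps)$ and $P\JJ_{(m,n)}$ comes from the tight diagrams which are not ballot, and we first describe these.

A \emph{window} is a set of six consecutive integers each of which occurs exactly once and is free. Inside a window we name the letters $\mathsf{1},\dots,\mathsf{6}$. When $k=4$, a \emph{defect} of a tight diagram is a window which starts at height zero and carries the arcs $(\mathsf1,\mathsf5)$ and $(\mathsf2,\mathsf6)$, the point $\mathsf3$ with sign $-1$, and the point $\mathsf4$ with sign $+1$.

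\begin{lemma}
\label{lemma:defect}
If $k\leqslant3$, every tight diagram is ballot. If $k=4$, a tight diagram is ballot if and only if it has no defect.
\begin{proof}
At the start of a defect we have $i=0$, so a diagram with a defect is not ballot. Conversely, let $k\leqslant4$ and let $D$ be tight but not ballot. Choose a point $d$ such that $i(g)=-1$ at the gap $g$ following $d$.

By Lemma \ref{lemma:vanish}, the letter $d$ is not repeated and all arcs spanning $g$ are short. By Lemma \ref{lemma:domino}, these arcs consist of the dominoes spanning $g$ and of some number $j$ of arcs with two free ends. Hence $\hgt(g)=j-1$. Since $i(g)\neq0$, the height is positive, so $j\geqslant2$. Let $x_1<\dots<x_j$ be the sites closing these $j$ arcs.

The gap following $x_{j-1}$ is spanned by an arc with free ends, so it has positive height. The sites $x_1,\dots,x_{j-1}$ lower the height by $j-1$, so some free site $e$ between $d$ and $x_{j-1}$ has $\eps_D(e)=+1$. As $x_{j-1}$ is the first copy of its letter, the values satisfy
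$$d<e<x_{j-1}.$$

The $j$ arcs are opened by distinct letters less than $d$, are closed by distinct letters greater than $d$, and have length at most $4$. Hence $j\leqslant3$. If $j=3$, the arcs are
$$(d-3,d+1),\qquad(d-2,d+2),\qquad(d-1,d+3).$$
If $j=2$, then $x_1\geqslant d+2$, and the arcs are the last two in this list. In both cases $k=4$ and $e=d+1$.

No end of these arcs is a repeated letter. Indeed, if $(z,z+4)$ had a repeated end, then Lemma \ref{lemma:vanish}(3) would give $z\in\Sigma$, and the arc would be a domino. This excludes $j=3$, where both $e$ and $x_1$ would have the value $d+1$.

So $j=2$. If $d+1$ is repeated, its first copy closes an arc spanning $g$, which must be a domino. Thus the free sites following $d$ are $e$, $d+2$, $d+3$, and the heights after them are $2$, $1$, $0$. An arc opened by $e$ would span the gap after $d+3$, which is impossible. Hence $e$ is a point, and $d+1$ is not repeated. Finally, the height before $d-2$ is zero because $\hgt(g)=1$. Therefore $\{d-2,\dots,d+3\}$ is a defect.
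\end{proof}
\end{lemma}

When $k=4$, call a path \emph{reduced} if there is no window which starts at height zero and on which the path reads ${+}{-}{+}{+}{-}{-}$. When $k\leqslant3$, call every path reduced.

\begin{thm}
\label{thm:main}
Let $k\leqslant4$. Then
$$P\JJ_{(m,n)}=\sum_{\eps\text{ reduced}}Pw(\eps).$$
Thus, for an Assaf class $C$ of the chosen type, the coefficient of $s_{(m,n)}$ in $F_C$ is the number of reduced paths $\eps$ with $w(\eps)\in C$. In particular, Conjecture \ref{conj} holds for $k\leqslant 4$ and every partition with at most two rows or at most two columns.
\begin{proof}
For $k\leqslant3$ the formula follows from Propositions \ref{prop:J} and \ref{prop:paths} and Lemma \ref{lemma:defect}. Let $k=4$.

A domino has length $4$ and contains no letter of a window, so it spans no gap inside a window or at either end of one. In particular a defect of $D$ is a segment of $\eps_D$, and distinct defects are disjoint. For a set $\W$ of disjoint windows, let $K_\W$ be the sum of $P\pi(D)$ over the tight diagrams for which every member of $\W$ is a defect. By Proposition \ref{prop:J}, Lemma \ref{lemma:defect} and inclusion-exclusion,
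$$P\JJ_{(m,n)}=\sum_\W(-1)^{|\W|}K_\W.$$

The diagrams contributing to $K_\W$ have paths $\eps$ which, on each window of $\W$, start at height zero and read ${+}{+}{-}{+}{-}{-}$. Repeat the expansion in the proof of Proposition \ref{prop:paths}, keeping only the prescribed blocks in these segments. It shows that $K_\W$ is obtained from the sum of $w(\eps)$ over such paths by replacing the word of each window of $\W$ by
$$[\mathsf5,\mathsf1]\,[\mathsf6,\mathsf2]\,\mathsf{34}$$
and then applying $P$. The letters of a window are free and not repeated, so $P$ kills the terms containing $\mathsf{51}$ or $\mathsf{62}$. What remains of this factor is
$$\mathsf{152634}=\mathsf{21}\cdot\mathsf{5634},$$
where we used the rotation $\mathsf{152}=\mathsf{215}$. The right side is the word of a window which starts at height zero and reads ${+}{-}{+}{+}{-}{-}$.

For a path $\eps$, let $O(\eps)$ be the set of windows which start at height zero and on which $\eps$ reads ${+}{-}{+}{+}{-}{-}$. We have shown that
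$$K_\W=\sum_{\eps:\ \W\subseteq O(\eps)}Pw(\eps).$$
Each member of $O(\eps)$ is a segment of size two followed by a segment of size four, so the members of $O(\eps)$ are disjoint. Consequently
$$P\JJ_{(m,n)}=\sum_\eps Pw(\eps)\sum_{\W\subseteq O(\eps)}(-1)^{|\W|},$$
and the inner sum is $1$ if $\eps$ is reduced and $0$ otherwise. The remaining statements follow from Proposition \ref{prop:BF} and Remark \ref{rmk:reverse}.
\end{proof}
\end{thm}

\begin{ex}
For $k=4$, the part of $\JJ_{(3,3)}$ with letters $1,\dots,6$ is
$$(214365+341265)+513264+361254+516243.$$
The four groups correspond to $\Sigma=\varnothing$, $\{1\}$, $\{2\}$, $\{1,2\}$. The only path which is not reduced has $\Sigma=\varnothing$ and the word $215634$.
\end{ex}

\subsection{Any number of shapes}
When the second row is short we can remove the least letter repeatedly. Recursions of this kind for flagged noncommutative Schur functions are used in \cite{B1,BF}. Here a negative term appears, and we have to cancel it.

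\begin{thm}
\label{thm:three}
For every $k$, Conjecture \ref{conj} holds for the partitions $(m,n)$ with $n\leqslant3$ and for their conjugates.
\begin{proof}
Fix a multiset of letters, and regard its members as distinct sites, ordered by value with ties broken arbitrarily. Call two sites \emph{near} if their values differ by at most $k$, and \emph{far} otherwise. The relations \eqref{eq:knuth} and \eqref{eq:rot} hold in $\A$ for any three sites, since both sides vanish if two of the values agree. For sets of sites $T\subseteq S$ with $|S|=m+n$, put
$$G_{m,n}(T,S)=\sum_{B\subseteq T,\ |B|=m}B\,(S\setminus B)-\sum_{B\subseteq T,\ |B|=m+1}B\,(S\setminus B).$$
Then $G_{m,n}(S,S)$ is the part of $h_mh_n-h_{m+1}h_{n-1}$ with the letters $S$, multiplied by the product of the factorials of their multiplicities. So it is enough to prove that $G_{m,n}(S,S)$ is positive for $m\geqslant n$ and $n\leqslant3$. We also see that $G_{n-1,n}(S,S)=0$.

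Let $z=\min S$ and let $B\subseteq S\setminus z$ be nonempty. Moving $z$ to the left, by \eqref{eq:knuth} as long as the preceding site is far from $z$ and by \eqref{eq:rot} afterwards, we get $Bz=xz\,(B\setminus x)$. Here $x$ is the largest element of $B$ near $z$, or $x=\min B$ if there is no such element. Hence, for $m,n\geqslant1$,
\begin{equation}
\label{eq:rec}
G_{m,n}(T,S)=z\,G_{m-1,n}(T\setminus z,S\setminus z)+\sum_{x\in T\setminus z}xz\,G_{m-1,n-1}(T_x,S_x),
\end{equation}
where the first term is omitted if $z\notin T$, where $S_x=S\setminus\{x,z\}$, and where
$$T_x=\begin{cases}
\{y\in T\cap S_x: y<x\text{ or $y$ is far from $z$}\} &\text{if $x$ is near $z$,}\\
\{y\in T\cap S_x: y>x\} &\text{if $x$ is far from $z$.}
\end{cases}$$
Each of $G_{m,0}(T,S)$ and $G_{0,1}(T,S)$ is a word or zero. So \eqref{eq:rec} shows that $G_{m,1}(T,S)$ is always positive.

Next let $n=2$ and $m\geqslant1$. Let $p<q<r$ be the three largest sites of $S$, and let $L$ be the set of the others. By \eqref{eq:rec}, $G_{m,2}(T,S)$ is the sum of a positive element and, if $L\subseteq T$, of the term $L\cdot G_{1,2}(T',\{p,q,r\})$, where $T'=T\cap\{p,q,r\}$. The last factor is a word or zero if $|T'|\neq2$. In the other cases it equals
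$$\begin{array}{ll}
qpr &\text{if }T'=\{p,q\},\\
qpr+rpq-qrp=prq &\text{if }T'=\{q,r\},\\
pqr+rpq-prq &\text{if }T'=\{p,r\}.
\end{array}$$
The last expression equals $pqr$ when $p$ is far from $r$. Thus $G_{m,2}(T,S)$ is positive unless $S\setminus T=\{q\}$ and $p$ is near $r$. In that case it is a positive element minus the word $L\,prq$. In particular $G_{m,2}(S,S)$ is positive.

Finally let $n=3$ and $T=S$. We use induction on $m$, starting from $G_{2,3}(S,S)=0$, so we need only show that the sum over $x$ in \eqref{eq:rec} is positive. Suppose the summand for $x$ falls into the exceptional case above, with $p<q<r$ now the three largest sites of $S_x$. If $x$ were far from $z$, then $S_x\setminus T_x$ would be an initial segment of $S_x$, and so could not equal $\{q\}$. Hence $x$ is near $z$, and $q$ is the only site greater than $x$ which is near $z$. Therefore $S$ reads
$$z,\ L,\ p,\ x,\ q,\ r$$
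in increasing order, with $z$ near $q$, $z$ far from $r$, and $p$ near $r$. In particular there is at most one such $x$, and the only negative word in the sum is $xz\,L\,prq$.

In the summand for $p$ we have $T_p=L\cup\{r\}$, so this summand is the sum of the word $pz\,L\,rxq$ and a positive element. The sites of $L$ commute with both $xz$ and $pz$, and five rotations give
$$pzrxq=pzqrx=zqprx=zqxpr=xzqpr=xzprq.$$
Hence $pz\,L\,rxq=xz\,L\,prq$, and the negative word cancels. Conjugate partitions are covered by Remark \ref{rmk:reverse}.
\end{proof}
\end{thm}

\begin{rmk}
The description in Lemma \ref{lemma:defect} does not extend to $k\geqslant5$. For example, when $k=5$ the arcs $(1,6)$ and $(2,5)$, with the points $3$ and $4$ signed $-1$ and $+1$, form a tight diagram which is not ballot. We do not know how to cancel all such diagrams, and Conjecture \ref{conj} is left open even for two-row partitions $(m,n)$ when $k\geqslant5$ and $n\geqslant4$.
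\end{rmk}

\end{document}
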